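# Stability diagram and absence of saturation for quantum balls in binary Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse self-trapped quantum balls (droplets) in a three-dimensional binary condensate stabilized by the Lee–Huang–Yang interaction, a three-body repulsion, or both. No single-mode or Gaussian approximation is made. We prove that a ground state exists exactly on and above one strictly decreasing curve in the plane of the two atom numbers. A band of metastable balls lies below this curve, and no stationary state exists below an explicit fraction of it. The balls are spherical and form a dynamically stable set. In contrast to the accepted picture, the model has no saturation limit: a stable ball binds any number of additional atoms of either species. Only its core saturates. The excess forms a bound halo, whose size we obtain to two asymptotic orders, uniformly in the size of the core. Both coefficients depend only on the majority scattering length.

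## 1. Introduction

A three-dimensional Bose–Einstein condensate with net attraction has no stable self-bound state in mean-field theory. Such a state becomes possible with a repulsion of higher order in the density, either the Lee–Huang–Yang (LHY) energy of a mixture [1] or a three-body force [2]. Self-bound binary mixtures have been observed in ${}^{39}$K [3].

Gautam and Adhikari [4] included both repulsions and found that either one supports a stable spherical ball. Their stability diagram comes from a Gaussian ansatz in the single-mode approximation (SMA), on the line $N_1\sqrt{a_1}=N_2\sqrt{a_2}$. Off this line they gave two numerical examples. There are now rigorous results on stable and metastable states of the one-component equations to which the SMA leads [5–8]. The two-component problem has been treated numerically [9, 11] or without kinetic energy [10]. Since [1], it has been understood that a droplet tolerates only a small population imbalance. In particular, Flynn et al. [11] describe a saturated droplet to which further majority atoms cannot bind.

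Here we determine the structure of the stability diagram in the whole $(N_1,N_2)$ plane, for all couplings in the droplet regime. We prove the spherical symmetry and dynamical stability of the balls. We also show that both chemical potentials are always strictly negative, so that a saturated ground state does not exist in free space, and we calculate the halo that takes its place.

The mechanism behind the halo is due to Chen, Prokof'ev and Svistunov [12], who found that a fixed external well can hold infinitely many repulsive bosons. In our problem the well is self-generated and may be arbitrarily large. Excluding a zero chemical potential through the slow decay of positive solutions is an idea used for purely attractive systems in [13]. That work needs the species to attract at all densities, which is false here. Our key observation is that they do attract throughout the density range that a ball can reach.

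Section 2 presents the model and three lemmas. Section 3.1 gives the stability diagram and the halo, and Sec. 3.2 treats dynamical stability at rest and in motion. Section 4 discusses the results.

## 2. Analytical framework

### 2.1 Binary model equations

Set $\hbar=m=1$, $g_i=4\pi a_i>0$ and $g=-4\pi a_{12}>\sqrt{g_1g_2}$. The interaction energy density of [4] is

$$W=\frac{g_1}{2}n_1^2+\frac{g_2}{2}n_2^2-gn_1n_2+\gamma(g_1n_1+g_2n_2)^{5/2}+\frac K6(n_1+n_2)^3,\tag{1}$$

where $n_i=|\psi_i|^2$ and $\gamma=8/(15\pi^2)$. We allow any $\gamma,K\ge0$ that are not both zero. With $W_i=\partial W/\partial n_i$, the dynamics and energy are

$$\mathrm i\,\partial_t\psi_i=-\tfrac12\nabla^2\psi_i+W_i\psi_i,\tag{2}$$

$$E=T+V,\qquad T=\tfrac12\sum_i\int|\nabla\psi_i|^2,\qquad V=\int W.\tag{3}$$

States belong to $H^1(\mathbb R^3;\mathbb C^2)$ and have atom numbers $N[\psi]=(\int n_1,\int n_2)$. Inequalities between pairs are componentwise, and $\underline N=\min(N_1,N_2)$. The positive constants $c,C$ depend only on the couplings and may change from line to line.

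Let $e(N)$ be the infimum of $E$ at $N[\psi]=N$. A state attaining it is a ground state, or stable ball. Missing atoms can be put in a distant dilute cloud at arbitrarily small cost, so

$$e(N)=\inf\{E[\psi]:N[\psi]\le N\}\le0.\tag{4}$$

Completing a square in (1) gives $W\ge-Cn_i^2+c\min(n_i^{5/2},n_i^3)$ for each $i$. Hence $W\ge-Cn_i$ and $W\ge-Cn_i^{5/3}$. For $N[\psi]\le N$, the Gagliardo–Nirenberg inequality then yields

$$-V\le C\underline N,\qquad -V\le C\underline N^{2/3}T.\tag{5}$$

Thus minimizing sequences are bounded in $H^1$, and $e=0$ near the axes. Rescaling the two amplitudes shows that $e$ is continuous.

The overlap $J=g\int n_1n_2$ satisfies $E\ge T-J$. The Hölder and Sobolev inequalities give $J\le g\|\psi_1\|_3^2\|\psi_2\|_6^2\le CN_1^{1/2}T^{3/2}$, and likewise with $N_2$. So $T\ge c(J^2/\underline N)^{1/3}$. Defining $\omega=\omega(N)=c_0/\underline N$ with $c_0$ small, we obtain an energy barrier:

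$$N[\psi]\le N,\quad J\le4\omega\quad\Longrightarrow\quad E\ge T/2\ge J.\tag{6}$$

### 2.2 Estimates beyond the single-mode approximation

The set $\{n\ge0:W_i(n)\le0\}$ is compact and contains points with $n_i>0$. Let $M_i$ be the largest value of $n_i$ on it, and put $\mathcal Q=[0,M_1]\times[0,M_2]$.

**Lemma 1.** *The mixed derivative $W_{12}$ is negative throughout $\mathcal Q$.*

*Proof.* With $\beta=15\gamma g_1g_2/4$,

$$W_{12}=-g+\beta\sqrt{g_1n_1+g_2n_2}+K(n_1+n_2).$$

Put $A_i=\beta\sqrt{g_iM_i}$ and $B_i=KM_i$. We must show that $G:=\sqrt{A_1^2+A_2^2}+B_1+B_2<g$.

There is a $t>0$ with $W_2(t,M_2)\le0$. Dividing by $t$ and dropping $g_2M_2/t$ gives

$$g>\frac{2\beta}3\,\frac{(g_1t+g_2M_2)^{3/2}}{g_1t}+\frac K2\,\frac{(t+M_2)^2}{t}.\tag{7}$$

Use $(x+y)^3\ge27x^2y/4$ and $(x+y)^2\ge4xy$, and repeat with the species exchanged. This gives

$$g>\sqrt3A_i+2B_i,\qquad i=1,2.\tag{8}$$

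Label the species so that $A_1\ge A_2$. There are three cases.

(i) If $M_1\ge M_2$, then $G\le\sqrt2A_1+2B_1<g$.

(ii) If $t\le M_2/4$, then (7) gives $g>\sqrt3A_2+\frac{25}8B_2$. Add $\frac25$ of this to $\frac35$ of (8) for $i=1$. The result is $g>A_1+\frac12A_2+B_1+B_2\ge G$.

(iii) Otherwise $t>M_2/4>M_1/4$, and the first term of (7) is at least $\frac23\beta\sqrt{g_1t}\ge A_1/3$. So (8) for $i=2$ holds with $A_2$ replaced by $A=\max(A_2,3^{-3/2}A_1)$. Averaging with (8) for $i=1$ gives $g>\frac{\sqrt3}2(A_1+A)+B_1+B_2$. The right side is at least $G$, because $\frac34(1+x)^2\ge1+x^2$ for $3^{-3/2}\le x\le1$. ∎

Lemma 1 lets us apply three successive operations, none of which raises $E$ or the atom numbers.

* *Modulus.* Replace $\psi_i$ by $u_i=|\psi_i|$.
* *Truncation.* Follow the path $u_i-\theta(u_i-\sqrt{M_i})_+$ for $0\le\theta\le1$. Since $W_i>0$ for $n_i>M_i$, the energy strictly decreases unless the densities already lie in $\mathcal Q$.
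* *Rearrangement.* Replace each $u_i$ by its symmetric decreasing rearrangement $u_i^*$. This does not raise $T$ or lower $J$ [14].

To see that rearrangement does not raise $V$, write

$$V=\int\big[W(n_1,0)+W(0,n_2)\big]+\iint_{\mathcal Q}W_{12}(x,y)\,\big|\{n_1>x\}\cap\{n_2>y\}\big|\,dx\,dy,\tag{9}$$

and note that concentric balls maximize the volume of the intersection.

**Lemma 2.** *Let $\psi\ne0$, and let $v$ have positive components with densities in $\mathcal Q$. Then $e(N[\psi]+N[v])<E[\psi]+E[v]$.*

*Proof.* Let $u$ be the truncated modulus of $\psi$, and translate $v$ far away. Put $w_i=\max(u_i,v_i)$ and $z_i=\min(u_i,v_i)$. The pairs $(w,z)$ and $(u,v)$ have the same total kinetic energy and atom numbers. Since $W_{12}<0$ on $\mathcal Q$,

$$E[w]+E[z]\le E[u]+E[v].$$

The state $z$ is nonzero, and $\int z_i^2\le\int u_iv_i$ is arbitrarily small. Hence $E[z]>0$ by (5), and (4) applied to $w$ proves the claim. ∎

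A stationary state satisfies

$$-\tfrac12\nabla^2u_i+W_iu_i=\mu_iu_i.\tag{10}$$

For a positive radial solution with $\mu_2=-\kappa^2/2$, $\kappa\ge0$, the function $f=\sqrt{2g_2}\,ru_2$ obeys

$$f''=\kappa^2f+b(r)\frac{f^3}{r^2},\qquad b=\frac{W_2}{g_2n_2}.\tag{11}$$

**Lemma 3.** *If the densities of such a solution lie in $\mathcal Q$, then for all $r\ge r_0>0$,*

$$f(r)\ge\min\{f(r_0),c\}\,e^{-\kappa r}\sqrt{r_0/r}.\tag{12}$$

*In particular, $\mu_2=0$ implies $N_2=\infty$. The same holds for species 1.*

*Proof.* Lemma 1 gives $W_2\le W_2(0,n_2)\le Cn_2$, so $b\le b_0$ for a constant $b_0$. Let $h$ be the right side of (12), with $b_0c^2\le3/4$. Then

$$h''\ge\Big(\kappa^2+\frac{3}{4r^2}\Big)h\ge\kappa^2h+b_0\frac{h^3}{r^2}.$$

If (12) failed, $f-h$ would have a negative interior minimum, since $f>0$ and $h\to0$. At that point $(f-h)''<0$, which is impossible. Finally, $N_2=(2a_2)^{-1}\int_0^\infty f^2dr$, which diverges by (12) if $\kappa=0$. ∎

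## 3. Exact results

### 3.1 Stationary quantum balls

Let $\mathcal S$ be the set of $N$ for which some nonzero state has $N[\psi]\le N$ and $E[\psi]\le0$. It is nonempty because $W$ takes negative values. By (5), the numbers $N_i^*=\inf_{\mathcal S}N_i$ are positive. Membership of $\mathcal S$ says only that *some* of the atoms can bind. The first theorem shows that they then *all* bind.

**Theorem 1.** *Let $N_1,N_2>0$.*

*(a) A ground state exists if and only if $N\in\mathcal S$. On $\mathcal S$, the energy $e$ is strictly decreasing in each atom number. Moreover,*

$$\mathcal S=\{N_2>N_2^*,\ N_1\ge N_c(N_2)\},$$

*where $N_c:(N_2^*,\infty)\to(N_1^*,\infty)$ is a continuous decreasing bijection. We have $e=0$ on this curve and $e<0$ above it.*

*(b) There is a $t_0<1$ such that every $N\in t_0\mathcal S\setminus\mathcal S$ carries a metastable ball, that is, a local minimizer of $E$ at fixed $N$ with $E>0$.*

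*(c) Every ground state, and every ball constructed in (b), has the form $\psi_i=e^{\mathrm i\theta_i}u_i(|\mathbf r-\mathbf r_0|)$. Each $u_i$ is positive, strictly decreasing and exponentially decaying, and $\mu_1,\mu_2<0$.*

*(d) No stationary state in $H^1$, nodeless or otherwise, exists for $N\notin t_*\mathcal S$. Here $t_*=4/(3\sqrt3)$, which improves to $\sqrt{2/3}$ when $K=0$.*

*Proof.* We treat stable and metastable balls together by minimizing beyond the barrier:

$$\tilde e(N)=\inf\{E[\psi]:N[\psi]\le N,\ J[\psi]\ge\omega\}.\tag{13}$$

Suppose that $\tilde e(N)<\omega$. By (6) this holds on $\mathcal S$, where $\tilde e=e$.

*Existence.* Apply the three operations to a minimizing sequence with $E<\omega$. By (6), the truncation path cannot cross $J=\omega$. We obtain a bounded radial minimizing sequence. A subsequence converges weakly in $H^1$, almost everywhere, and strongly in $L^4$ by radial compactness [15]. The overlap and the two-body energy converge, and the other terms are lower semicontinuous. The limit therefore attains (13).

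*No atoms are lost.* Let $\psi$ be any minimizer of (13). Then $J>\omega$ by (6), so both components are nonzero and the overlap constraint is inactive. The densities lie in $\mathcal Q$, since truncation would otherwise lower $E$. The modulus $u$ and its rearrangement $u^*$ are also minimizers.

Each of them solves (10) with $\mu_i\le0$, where $\mu_i=0$ if $\int n_i<N_i$. These bounded solutions are positive by the strong maximum principle, and real analytic by elliptic regularity. Lemma 3 applied to $u^*$ excludes $\mu_i=0$. Hence $N[\psi]=N[u^*]=N$. Exponential decay of $u^*$ follows from $\mu_i<0$ and $W_i\to0$.

*Symmetry.* By analyticity, $u_i^*$ is strictly decreasing and its critical set has measure zero. Under this condition, equality of the kinetic energies forces $u_i$ to be a translate of $u_i^*$ [16]. Equality in (9) requires almost all pairs of level balls to be nested, including those of nearly equal radii. The two centres therefore coincide. The phases are constant because

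$$|\nabla\psi_i|^2=|\nabla u_i|^2+u_i^2|\nabla(\psi_i/u_i)|^2.$$

This proves (c).

*Part (a).* We have shown existence on $\mathcal S$, and the converse follows from $e\le0$. Let $N\in\mathcal S$ and $N'\ge N$ with $N'\ne N$. If $e(N')=e(N)$, the ground state at $N$ would minimize (13) at $N'$ with atoms missing. This is impossible, so $e(N')<e(N)$.

The compactness argument above, applied to ground states at $N^k\to N$, shows that $\mathcal S$ is closed. For $N_2>N_2^*$, let $N_c(N_2)$ be the least $N_1$ with $N\in\mathcal S$. The set $\{e<0\}$ is open and contained in $\mathcal S$, so $e=0$ on this curve. Strict monotonicity of $e$ now implies that $N_c$ is strictly decreasing and that neither infimum $N_i^*$ is attained. Exchanging the species constructs its inverse. Thus $N_c$ is a monotone bijection, and hence continuous.

*Part (b).* Write $N=tN^0$, with $N^0$ on the curve and $\frac12\le t_0\le t<1$. Along the curve $\underline N^0\le C$. By (5) and (6), the ground state at $N^0$ has $T=-V\le C$ and $J>4\omega(N^0)$. Dilate it by the factor $t^{1/3}$. The new state has atom numbers $N$, overlap $tJ>4t^2\omega(N)\ge\omega(N)$, and energy $(t^{1/3}-t)T$.

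For $t_0$ close to 1 this energy is below $\omega(N)$, uniformly along the curve. So (13) has a minimizer. It is a local minimizer of $E$ since $J>\omega$, and its energy is positive since $N\notin\mathcal S$.

*Part (d).* Write $V=-I+L+H$ for the two-body, LHY and three-body parts. Every stationary state obeys the virial identity $I=\frac23T+\frac32L+2H$. With $\lambda^2=3/(2x)$, the state $\sqrt x\,\psi(\mathbf r/\lambda)$ therefore has atom numbers $x\lambda^3N$ and energy

$$x^2\lambda^3\big[(\sqrt x-\tfrac32)L+(x-2)H\big].$$

This is nonpositive for $x=2$, and for $x=9/4$ if $K=0$. In each case $x\lambda^3=1/t_*$, so $N/t_*\in\mathcal S$. ∎

The constant $4/(3\sqrt3)$ is known for the one-component cubic–quintic equation [5]. The value $\sqrt{2/3}\simeq0.816$ is close to the ratio $18.65/22.55\simeq0.827$ of the two SMA thresholds computed in [1].

By (a), a single trial state certifies a whole quadrant. For the ${}^{87}$Rb parameters of [4], the Gaussian with $N_1=40000$ and $N_2=N_1\sqrt{a_1/a_2}$ has negative energy (their Fig. 1). Hence a stable ball containing all the atoms exists for every $N_1\ge40000$ and $N_2\ge41200$.

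*Location of the threshold.* Let $\nu$ be the SMA threshold. It is the infimum of $\int\rho$ over nonzero states with $\sqrt{g_1}n_1=\sqrt{g_2}n_2=\rho$ and $E\le0$. Then $\mathcal S$ contains the quadrant $\min_i\sqrt{g_i}N_i\ge\nu$. For weak net attraction this inclusion is asymptotically sharp.

**Proposition.** *Fix $g_1,g_2$ and let $\delta=g/\sqrt{g_1g_2}-1\to0$. Then $\sqrt{g_i}N_i^*/\nu\to1$ for $i=1,2$, uniformly in $\gamma$ and $K$.*

*Proof.* Put $\rho_i=\sqrt{g_i}n_i$, and take weights $\alpha_i\propto g_i^{-1/2}$ with sum 1. In suitable units of density, length and energy, the energy density is

$$\sum_i\frac{\alpha_i}2|\nabla\sqrt{\rho_i}|^2+\frac{(\rho_1-\rho_2)^2}{2\delta}-\rho_1\rho_2+p(\alpha_2\rho_1+\alpha_1\rho_2)^{5/2}+(1-p)(\alpha_1\rho_1+\alpha_2\rho_2)^3,$$

with $p\in[0,1]$. In these units $\nu=\nu(p)$, and the constants below depend only on $g_1,g_2$. A slight dilation turns $E\le0$ into the open condition $E<0$. So $\nu(p)$ is upper semicontinuous and bounded.

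Take $\delta_k\to0$ and $p_k\to p$, with radial ground states whose $\int\rho_1$ is within $1/k$ of its infimum over $\mathcal S$. These integrals are bounded. The two-body density is at least $(\rho_1-\rho_2)^2/(4\delta)-(1+\delta)\rho_1^2$. Arguing as for (5), $E\le0$ gives

$$T\le C,\qquad\|\rho_1-\rho_2\|_2^2\le C\delta,\qquad T\le(1+\delta)\int\rho_1^2\le CT^{3/2}.$$

The last chain implies $\int\rho_1^2\ge c$. Along a subsequence, both $\sqrt{\rho_i}$ thus converge in $L^4$ to the same $v\ne0$. By lower semicontinuity, $v$ has nonpositive SMA energy at $p$. Hence

$$\liminf\int\rho_1\ge\nu(p)\ge\limsup\nu(p_k).$$

Since $\nu(p)>0$ and $\sqrt{g_1}N_1^*\le\nu$, the claim follows. Species 2 is treated in the same way. ∎

*Strong imbalance.* We now find where the excess atoms go. Let $\epsilon=\max(-W/n_1)>0$ be the largest bulk binding energy per atom of species 1, and put $F=W+\epsilon n_1\ge0$. The maximum is attained at positive densities, because $\{W\le0\}$ is compact and $-W/n_1\le C\min(n_1,n_2)$.

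In the variables $x_i=\ln n_i$, the function $F/(n_1n_2)$ equals $-g$ plus a sum of convex terms. Two of these, $\frac12g_1e^{x_1-x_2}+\epsilon e^{-x_2}$, already have a positive definite Hessian. So $F$ has exactly one zero $\bar n\ne0$, and it is nondegenerate. Put $\sigma=\bar n_2/\bar n_1$. Since also $F\ge c(n_1+n_2^2)$ near the origin,

$$F\ge c\,(n_2-\sigma n_1)^2\quad\text{on }\mathcal Q.\tag{14}$$

The number $\sigma$ is the bulk saturation ratio. For $K=0$ it is the positive root of $g_2^2\sigma^2+(4g+6g_1)g_2\sigma=g_1(6g+5g_2)$, which for $g_1=g_2$ is the flat-top value of [11].

**Theorem 2.** *Fix $\eta>0$, and consider any ground state with $N_2\ge(\sigma+\eta)N_1$. Define*

$$D=N_2-\sigma N_1,\qquad X=\ln\big(D/N_1^{1/3}\big),\qquad\ell=(-2\mu_2)^{-1/2}.$$

*As $N_2\to\infty$, uniformly in $N_1$,*

$$\ell=8a_2D\,\big[X-\tfrac12\ln X+O(1)\big],\tag{15}$$

$$n_2(r)=\frac D{2\pi\ell}\,\frac{e^{-2r/\ell}}{r^2}\,\big[1+O(1/X)\big]\qquad(r\ge\theta\ell,\ \theta>0\text{ fixed}),\tag{16}$$

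$$e(N_1,N_2)-e(N_1,\infty)=\frac{1+o(1)}{128\,a_2^2\,DX^2}.\tag{17}$$

*Proof.* Constants may now depend on $\eta$. Put $R_0=N_1^{1/3}\ge c$ and $\kappa=1/\ell$, and note that $D\ge cN_2$.

*Step 1: the core.* For large $N_1$, use in (4) a trial ball of density $\bar n$ with a surface layer of unit width and atom numbers $(N_1,\sigma N_1)$. For bounded $N_1$, use $e\le0$. In both cases the ground state satisfies

$$T+\int F=e+\epsilon N_1\le CN_1^{2/3}.$$

By (14), $\int(n_2-\sigma n_1)^2\le CN_1^{2/3}$, and so $\int n_2^2\le CN_1$. The Cauchy–Schwarz inequality and the monotonicity of $n_2$ give

$$\Big|\int_{r<\lambda R_0}(n_2-\sigma n_1)\Big|\le C\lambda^{3/2}N_1^{5/6},\qquad n_2(\lambda R_0)\le C\lambda^{-3/2}.\tag{18}$$

Since $J>\omega$, we have $T\ge c/N_1$. Together with $-e\ge\max(0,\epsilon N_1-CN_1^{2/3})$, this gives $T-e\ge cN_1$. For every $r$,

$$T-e\le J\le Cr^3+gN_1n_2(r).$$

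Hence $n_2(r_0)\ge c$ at a radius $r_0=cR_0$, and Lemma 3 yields

$$f(r)\ge c\,e^{-\kappa r}\sqrt{R_0/r}\qquad(r\ge r_0).\tag{19}$$

*Step 2: the minority stays in the core.* Fix $\lambda\ge1$, and let $\chi$ rise linearly from 0 to 1 between $\lambda R_0$ and $2\lambda R_0$. Multiply (10) for $i=2$ by $\chi^2u_2$ and integrate. With (18),

$$|\mu_2|\int\chi^2n_2\le\int\big(\tfrac12|\nabla\chi|^2+g\chi^2n_1\big)n_2\le C\lambda^{-1/2}N_1.$$

Also $\int\chi^2n_2\ge D-C\lambda^{3/2}N_1^{5/6}\ge D/2$ for large $N_2$. As $\lambda$ is arbitrary, $|\mu_2|N_2=o(N_1)$, and in particular $\kappa\to0$.

Stationarity under dilations gives

$$\mu_1N_1+\mu_2N_2=e-\tfrac23T\le-\tfrac23(T-e)\le-cN_1,$$

so $\mu_1\le-c$. For $r\ge CR_0$ we have $W_1\ge-gn_2\ge\mu_1/2$, and hence $(ru_1)''\ge c\,ru_1$. Comparison with an exponential, followed by (19), gives

$$n_1\le Ce^{-cr},\qquad n_1/n_2\le Ce^{-cr}\qquad(r\ge CR_0).\tag{20}$$

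*Step 3: the inner edge of the halo.* In this region (1) gives $b=1+O(n_1/n_2+\sqrt{n_2})$. Choose $R$ to be a fixed large multiple of $R_0$, so that $\frac12\le b\le2$ for $r\ge R/2$. There $f$ is convex and square integrable, hence decreasing.

On $[R/2,R]$ we have $f''\ge f^3/(2R^2)$, which integrates to $f'^2\ge[f^4-f(R)^4]/(4R^2)$. A second integration gives

$$f(R)\le4\int_1^\infty(x^4-1)^{-1/2}dx.$$

Thus $f\le C$ and $b=1+O(1/r)$ for $r\ge R$.

Put $y=e^{\kappa r}f$. Equation (11) becomes $(e^{-2\kappa r}y')'=be^{-4\kappa r}y^3/r^2$, so

$$-y'(r)=e^{2\kappa r}\int_r^\infty b\,y^3e^{-4\kappa s}\,\frac{ds}{s^2}.\tag{21}$$

In particular $y$ decreases, and $f\le Ce^{-\kappa(r-R)}$. By (18) and (20), the number of majority atoms outside $R$ is

$$\frac1{2a_2}\int_R^\infty f^2dr=D+O(N_1^{5/6})=D\big[1+O(N_2^{-1/6})\big].\tag{22}$$

It follows that $\ell\ge cD$, so $\Lambda:=\ln(\ell/R)\to\infty$. With (19) we also obtain $c\le y(R)\le C$.

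*Step 4: the tail.* Put $Z=y^{-2}$, $P=rZ'$ and $\tau=2+\ln(r/R)$, so that $dZ/d\tau=P$. Since $y$ decreases, (21) gives

$$0\le P\le4e^{-2\kappa r}.\tag{23}$$

Thus $Z(2r)\le CZ(r)$. Keeping only $r<s<2r$ in (21) then gives $P\ge c$ for $r\le\ell$. Therefore $c\tau\le Z\le C\tau$ on $[R,\ell]$.

The exact equation for $Z$ is

$$(e^{-2\kappa r}Z')'=-\frac{2be^{-4\kappa r}}{r^2}+\frac32e^{-2\kappa r}\frac{Z'^2}Z.$$

Integrate it from $r$ to $\ell$, use (23), and replace each exponential by $1+O(\kappa s)$. This gives

$$P(r)=2-\frac{3r}2\int_r^\ell\frac{P^2}Z\,\frac{ds}{s^2}+O\big(r^{-1}+\sqrt{\kappa r}\big).\tag{24}$$

A first use of (24) gives $P=2+O(\tau^{-1}+\sqrt{\kappa r})$, and so $Z=2\tau+O(\ln\tau)$. Insert these back into (24), with $1/\tau(s)=1/\tau(r)+O(\ln(s/r)/\tau(r)^2)$. The result is

$$P=2-3/\tau+O\big(\tau^{-2}\ln\tau+\sqrt{\kappa r}\big).$$

The error has a bounded integral in $\tau$ over $R\le r\le\ell$. Hence

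$$Z(\ell)=2\Lambda-3\ln\Lambda+O(1).\tag{25}$$

*Step 5: normalization.* By (23), $|Z(r)-Z(\ell)|\le C[1+\ln_+(\ell/r)]$. We have $Z\ge c\Lambda$ for $r\ge\sqrt{R\ell}$, and smaller radii contribute only $O(\ell e^{-\Lambda/2})$ to (22). Since $f^2=e^{-2\kappa r}/Z$,

$$D=\frac{\ell}{4a_2Z(\ell)}\big[1+O(\Lambda^{-1}+N_2^{-1/6})\big].$$

Taking logarithms gives $X=\Lambda-\ln\Lambda+O(1)$. As $X$ is comparable to $\ln N_2$, the error $N_2^{-1/6}$ is absorbed in $O(1/\Lambda)$. Equation (25) now gives (15), and $n_2=e^{-2\kappa r}/(8\pi a_2r^2Z)$ gives (16).

Finally, comparison with the states $(u_1,\sqrt t\,u_2)$ shows that $e$ is locally Lipschitz in $N_2$, with $\partial e/\partial N_2=\mu_2$ wherever the derivative exists. Integrating $\mu_2=-1/(2\ell^2)$ from $N_2$ to infinity gives (17). ∎

*Approach to the asymptote.* Theorem 2 also fixes the tail of the threshold curve. By dilation,

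$$e(N_1,\infty)=\inf\Big\{N_1^{1/3}T+N_1V:\int n_1\le1\Big\}.$$

This function is concave in $N_1$ and vanishes for $N_1\le N_1^*$. Let $-\epsilon_*$ be its right derivative at $N_1^*$. Threshold ground states have $T\ge c$, so dilating them gives $e(tN_c,\infty)\le-c(t-t^{1/3})$ for $t>1$. Letting $N_c\to N_1^*$ shows that $\epsilon_*>0$. Setting $e(N_c,N_2)=0$ in (17) then gives

$$N_c(N_2)=N_1^*+\frac{1+o(1)}{128\,a_2^2\,\epsilon_*\,N_2\ln^2N_2}.\tag{26}$$

### 3.2 Moving quantum balls

Equation (2) is invariant under the boost $\psi\mapsto e^{\mathrm i(\mathbf v\cdot\mathbf r-v^2t/2)}\psi(\mathbf r-\mathbf vt,t)$. Every ball can therefore travel without deformation, and it suffices to prove stability in its rest frame. For $N\in t_0\mathcal S$, let $\mathcal G$ be the set of minimizers of (13), including their translations and phases. For $N\in\mathcal S$ it is the set of all ground states.

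**Theorem 3.** *For every $\varepsilon>0$, a solution of (2) that starts sufficiently close to $\mathcal G$ in $H^1$ exists for all time and stays within distance $\varepsilon$ of $\mathcal G$. The perturbation need not be spherical or preserve the atom numbers.*

*Proof.* We first show that a minimizing sequence $\psi^k$ for (13) with $N[\psi^k]=N$ converges to a point of $\mathcal G$, up to translations and a subsequence. Since $J\ge\omega$, its $L^4$ norm does not tend to zero. After translations it therefore has a weak limit $\psi\ne0$ [17]. Put $\varphi^k=\psi^k-\psi$ and $N'=N-N[\psi]$. By the Brezis–Lieb lemma [17], each of $N$, $J$ and $E$ splits into the contributions of $\psi$ and $\varphi^k$, up to $o(1)$. Multiplying $\varphi^k$ by $1-o(1)$, we may assume $N[\varphi^k]\le N$.

Suppose $J[\psi]<\omega$. Then $E[\psi]>0$ by (6), so eventually $E[\varphi^k]<\tilde e(N)$, which forces $J[\varphi^k]<\omega$. Applying (6) to both pieces gives $\tilde e(N)\ge\liminf J[\psi^k]\ge\omega$, a contradiction. Thus $J[\psi]\ge\omega$.

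Next, $\tilde e(N)\ge E[\psi]+e(N')$ by continuity of $e$. If $e(N')<0$, then $N'$ and $N$ lie in $\mathcal S$. Lemma 2, applied with a ground state at $N'$, would give

$$e(N)<E[\psi]+e(N')\le\tilde e(N)=e(N).$$

Hence $e(N')=0$ and $\psi\in\mathcal G$. Minimizers lose no atoms, so $N'=0$. Now $E[\varphi^k]\to0$ and (5) give $\varphi^k\to0$ in $H^1$.

In particular, $\mathcal G$ is compact up to translations, and $J-\omega$ has a positive lower bound near $\mathcal G$. The standard local theory [18] applies unchanged to two components. It gives solutions conserving $E$ and both atom numbers, with an existence time that is uniform near any compact subset of $H^1$, also in the quintic case. A solution can thus be continued as long as it remains near $\mathcal G$.

We conclude as in [19]. If the theorem failed for a small $\varepsilon$, solutions starting ever closer to $\mathcal G$ would first reach distance $\varepsilon$ at times $t_k$. By the conservation laws, these states would form a minimizing sequence, after multiplying each component by a factor $1+o(1)$. This contradicts the convergence just proved. ∎

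## 4. Summary and discussion

We have proved that the LHY interaction, a three-body repulsion, or any combination of them produces stable and metastable spherical binary balls. This establishes the stationary picture of [4] without approximation and extends it from one line to the whole plane of atom numbers. A stable ball needs enough atoms of each species, but there is no upper limit on their ratio.

The bulk arguments of [1, 10, 11] correctly describe the core, which by (22) holds $\sigma N_1+O(N_1^{5/6})$ majority atoms. The remaining atoms are nevertheless bound. Equations (15) and (17) explain why this is easy to miss in a finite box. For $a_2=95$ Bohr radii and $D=10^4$, the prefactor $8a_2D$ is already about $0.4$ mm, and the energy changes only as $1/(DX^2)$. Such a halo would be very sensitive to temperature and residual trapping.

Our results concern the model (1)–(2) with real $K$. They do not cover three-body loss, collisions, or the underlying many-body Hamiltonian. Uniqueness of the ball at given $N$ remains open, so Theorem 3 is a statement about the set $\mathcal G$. The lower edge of the metastable region is bracketed by Theorem 1(b) and (d) but not determined exactly.
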